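\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fR}{\mathfrak R}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\Dn}{{\Downarrow}}

\title{\large\bf Spin reversal, the nineteen-vertex model\\ and alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the twist angle $\pi$, the transfer matrix of the inhomogeneous nineteen-vertex model has an eigenvalue in product form. The integrable spin-one XXZ chain then has a zero-energy state whose square norm and simplest component are weighted counts of alternating sign matrices. We give a short proof of these results of Hagendorf. The eigenvalue exists because spin reversal anticommutes with an auxiliary transfer matrix on a space of odd dimension; this needs no Bethe ansatz. The norm and the component are obtained by removing the first site of the chain and using induction. Slavnov's formula is not used, and no determinant is evaluated.
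\end{abstract}

\section{Introduction}

Integrability reduces the diagonalisation of a spin chain to a system of algebraic equations, but it seldom produces an eigenvalue or an eigenvector in closed form at finite size. The exceptions tend to be connected with combinatorics. The best known is the spin-$1/2$ XXZ chain at $\Delta=-1/2$, whose ground state involves the numbers of alternating sign matrices \cite{RS}. Identities of this kind are usually proved for an inhomogeneous transfer matrix first, and then specialised \cite{DFZJ}.

The spin-one XXZ chain \cite{ZF} with twist angle $\pi$ is an exception for every value of its anisotropy. A zero-energy state was observed on short chains in \cite{FM,H13}. Hagendorf \cite{H15} proved that it exists for all lengths, by finding a simple eigenvalue of the inhomogeneous nineteen-vertex model. He also expressed the square norm and one component of the eigenvector through the domain-wall partition function of the six-vertex model, and hence through alternating sign matrices.

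The proof in \cite{H15} starts from an explicit solution of the Bethe equations. The norm of the Bethe vector, which also guarantees that this vector is not zero, is computed by Slavnov's formula \cite{Sl} and a reduction of the resulting determinant. The component requires in addition a system of quantum Knizhnik--Zamolodchikov type, a degree count, asymptotic recurrences, and the invariance of the vector under spin reversal. This invariance was conditional on a conjecture in \cite{H15}, and was proved later by Hagendorf and Morin-Duchesne \cite{HMD}.

The aim of this article is to reach the same results by elementary means. For the eigenvalue and the zero-energy state, we replace the Bethe ansatz and the norm computation by a parity count of a few lines. For the norm and the component, we keep the vector of \cite{H15} and look only at how the monodromy matrix acts on the first site. One induction on the length gives spin-reversal invariance, and a second one identifies a matrix element with the six-vertex partition function. The formulae follow from these two facts. We quote only the standard Yang--Baxter and fusion relations of the model and Korepin's elementary properties of the partition function, all stated below.

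Several ingredients are due to others. The anticommutation relation behind the parity count is recorded in \cite{H15}. Its closest antecedent is the result of \cite{HMD} that the non-zero spectra of the Hamiltonian in the two spin-reversal sectors coincide, and the count itself is in the spirit of the Witten index \cite{Wi}. The eigenvector, its normalisation and the freezing of its first $n$ sites come from \cite{H15}. Turning a scalar product into a domain-wall partition function is an idea found in Kostov and Matsuo \cite{KM}; it is used in the opposite direction in \cite{H15}. Such partition functions were studied for fused models in \cite{CFK}, and the interpolation by which we compute ours is Korepin's method \cite{Ko}.

The article is organised as follows. Section~\ref{sec:chain} defines the spin chain and states the results about it. Section~\ref{sec:model} collects the standard facts on the vertex model. The existence of the eigenvalue and of the zero-energy state is proved in section~\ref{sec:eigenvalue}. Section~\ref{sec:vector} treats the eigenvector, first with inhomogeneities and then at the homogeneous point. We conclude in section~\ref{sec:conclusion}.

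\section{The spin-one XXZ chain}
\label{sec:chain}

\paragraph{Hilbert space and spin operators.}
A chain of $N$ sites has the state space $V=(\mathbb C^3)^{\otimes N}$, where $\mathbb C^3$ has the basis $\ket\Up,\ket0,\ket\Dn$. On one site, let
\[
 s=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
 E^+=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad E^-=(E^+)^t .
\]
The spin operators are $s^1=(E^++E^-)/\sqrt2$, $s^2=(E^+-E^-)/(\mathrm i\sqrt2)$ and $s^3=s$. A subscript indicates the site on which an operator acts. The magnetisation is $\Sigma=\sum_j s^3_j$. The spin reversal $\fR$ exchanges $\Up$ and $\Dn$ on every site. Scalar products are bilinear, so $\|v\|^2$ is the sum of the squares of the components of $v$.

\paragraph{Hamiltonian.}
For an anisotropy parameter $x$, the Hamiltonian is
\[
 H=\sum_{j=1}^N\Bigl(\sum_{a=1}^3J_a\bigl(s^a_js^a_{j+1}+2(s^a_j)^2\bigr)
 -\sum_{a,b=1}^3K_{ab}\,s^a_js^b_js^a_{j+1}s^b_{j+1}\Bigr).
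\]
Here $J_1=J_2=1$ and $J_3=x^2/2-1$, and $K$ is the symmetric matrix with $K_{aa}=J_a$, $K_{12}=1$ and $K_{13}=K_{23}=x-1$. The twist angle is $\pi$ throughout, which means that $s^a_{N+1}=\Omega_1s^a_1\Omega_1$ with $\Omega=\operatorname{diag}(-1,1,-1)$. The twisted translation is $U=S\,\Omega_N$, where $S$ moves each spin cyclically one site to the right.

\paragraph{Supersymmetry singlets.}
The lattice supersymmetry of \cite{H13} exists in the sector $U=(-1)^{N+1}$, and the zero-energy states in this sector are called singlets. A singlet of zero magnetisation is thus a non-zero solution of
\begin{equation}
 H\ket v=0,\qquad U\ket v=(-1)^{N+1}\ket v,\qquad \Sigma\ket v=0.
 \label{eq:singlet}
\end{equation}

\begin{theorem}
\label{thm:existence}
For every $N>1$ and every $x$, the equations \eqref{eq:singlet} have a non-zero solution.
\end{theorem}

\paragraph{Alternating sign matrices.}
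An alternating sign matrix is a square matrix with entries $0,\pm1$ in which the non-zero entries of each row and column alternate in sign and sum to $1$. Give such a matrix the weight $t^k$ if it has $k$ entries $-1$, and let $A_N(t)$ be the total weight of the matrices of size $N$. For example, $A_3(t)=6+t$. We write $\Up^n$ and $\Dn^n$ for strings of $n$ equal spins.

\begin{theorem}
\label{thm:asm}
For every $N>1$, the equations \eqref{eq:singlet} have a solution $\ket{\Phi(x)}$ with components in $\mathbb Z[x]$ such that
\[
 \|\Phi(x)\|^2=A_N(x^2),
\]
and such that $\Phi_{\Up^n\Dn^n}(x)=A_n(x^2)$ if $N=2n$, and $\Phi_{\Up^n0\Dn^n}(x)=A_n(x^2)$ if $N=2n+1$.
\end{theorem}

Both theorems follow from their inhomogeneous versions, which are theorems~\ref{thm:eigenvalue}, \ref{thm:norm} and \ref{thm:components}.

\section{The nineteen-vertex model}
\label{sec:model}

This section fixes notation and recalls standard material \cite{ZF,KRS,KR,KBI}. We put
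\[
 [z]=z-z^{-1},\qquad x=q+q^{-1},\qquad c=[q]\,x^{1/2},
\]
so that $c^2=[q][q^2]$ and $[z^{-1}]=-[z]$.

\paragraph{Fusion.}
The basic object is a matrix on an auxiliary space $\mathbb C^2$, with basis $\ket\uparrow,\ket\downarrow$, whose entries act on one site:
\begin{equation}
 L(z)=\begin{pmatrix}[q^{s}z]&cE^-\\ cE^+&[q^{-s}z]\end{pmatrix}.
 \label{eq:L}
\end{equation}
It satisfies the Yang--Baxter equation $r_{ab}(z/u)L_a(z)L_b(u)=L_b(u)L_a(z)r_{ab}(z/u)$, where $a,b$ are two auxiliary spaces and
\[
 r(z)=\begin{pmatrix}[qz]&0&0&0\\0&[z]&[q]&0\\0&[q]&[z]&0\\0&0&0&[qz]\end{pmatrix}.
\]
The product $L_a(z)L_b(qz)$ preserves the symmetric subspace of $\mathbb C^2\otimes\mathbb C^2$, and acts on the quotient as the scalar $[z/q][q^2z]$. In the basis $\ket{\uparrow\uparrow}$, $x^{-1/2}(\ket{\uparrow\downarrow}+\ket{\downarrow\uparrow})$, $\ket{\downarrow\downarrow}$, its restriction to the symmetric subspace is the nineteen-vertex matrix $R(z)$ on $\mathbb C^3\otimes\mathbb C^3$. The non-zero entries of $R(z)$ are
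\begin{gather*}
 R^{\Up\Up}_{\Up\Up}=[qz][q^2z],\quad R^{\Up0}_{\Up0}=[z][qz],\quad
 R^{\Up\Dn}_{\Up\Dn}=[z/q][z],\quad R^{00}_{00}=[z][qz]+[q][q^2],\\
 R^{\Up0}_{0\Up}=[q^2][qz],\qquad R^{\Up\Dn}_{00}=[q^2][z],\qquad R^{\Up\Dn}_{\Dn\Up}=[q][q^2],
\end{gather*}
and their images under transposition, exchange of the two factors and spin reversal. We write $\check R=PR$, where $P$ exchanges the factors.

\paragraph{Monodromy matrix.}
For non-zero inhomogeneities $w=(w_1,\dots,w_N)$, let
\[
 \cT(z)=\cT(z|w)=L_N(z/w_N)\cdots L_1(z/w_1)=\begin{pmatrix}\cA(z)&\cB(z)\\ \cC(z)&\cD(z)\end{pmatrix},
\]
where the subscripts now denote sites. The operators $\cA,\cD$ preserve the magnetisation, and $\cB$ lowers it by one. Since $\fR s\fR=-s$ and $\fR E^\pm\fR=E^\mp$, we have $\fR\cA\fR=\cD$ and $\fR\cB\fR=\cC$. Expanding the matrix product gives another simple fact:
\begin{itemize}
\item[(O)] $\cB(z)$ is a sum of tensor products of $N$ entries of $L$, and each product contains an odd number of off-diagonal entries.
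\end{itemize}
For the polarised states $\ket\wedge=\ket{\Up^N}$ and $\bra\vee=\bra{\Dn^N}$, we have
\[
 \cA(z)\ket\wedge=a(z)\ket\wedge,\qquad \cD(z)\ket\wedge=d(z)\ket\wedge,\qquad \bra\vee\cA(z)=d(z)\bra\vee,
\]
with $a(z)=\prod_j[qz/w_j]$ and $d(z)=\prod_j[z/(qw_j)]$. The Yang--Baxter equation implies that the operators $\cB(z)$ commute with each other, and that
\begin{equation}
\begin{aligned}
 \cA(z)\cB(u)&=\frac{[qu/z]}{[u/z]}\cB(u)\cA(z)+\frac{[q]}{[z/u]}\cB(z)\cA(u),\\
 \cD(z)\cB(u)&=\frac{[qz/u]}{[z/u]}\cB(u)\cD(z)+\frac{[q]}{[u/z]}\cB(z)\cD(u).
\end{aligned}
\label{eq:comm}
\end{equation}
The Yang--Baxter equation for $L$ and $R$ reads
\begin{equation}
 \check R_{j,j+1}(w_j/w_{j+1})\,\cT(z|\dots,w_j,w_{j+1},\dots)
 =\cT(z|\dots,w_{j+1},w_j,\dots)\,\check R_{j,j+1}(w_j/w_{j+1}).
 \label{eq:exchange}
\end{equation}

\paragraph{Transfer matrices.}
The twisted transfer matrices with auxiliary spaces $\mathbb C^2$ and $\mathbb C^3$ are
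\[
 \tau(z)=\cA(z)-\cD(z),\qquad
 T(z)=\tr_a\bigl(\Omega_aR_{a,N}(z/w_N)\cdots R_{a,1}(z/w_1)\bigr).
\]
The second one defines the nineteen-vertex model. Let $\sigma^3=\operatorname{diag}(1,-1)$. As $r(z)$ commutes with $\sigma^3\otimes\sigma^3$, the operators $\tau(z)$ commute with each other. Splitting the trace of $\sigma^3_a\sigma^3_b\cT_a(z)\cT_b(qz)$ over the symmetric subspace and the quotient gives the fusion relation
\begin{equation}
 T(z)=\theta(z)-\tau(z)\tau(qz),\qquad
 \theta(z)=(-1)^{N+1}\prod_{j=1}^N[qw_j/z][q^2z/w_j].
 \label{eq:fusion}
\end{equation}
Finally, $\check R(1)=[q][q^2]$, and $1+\partial_z\check R(1)/(2[q])$ is the two-site term of $H$, with each one-site term shared equally between its two bonds. For $N>1$, $w_1=\dots=w_N=1$ and $q^4\ne1$, it follows that
\begin{equation}
 T(1)=([q][q^2])^N\,U,\qquad H=N+\frac{[q^2]}2\,T(1)^{-1}\partial_zT(1).
 \label{eq:ham}
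\end{equation}

\section{Simple eigenvalue}
\label{sec:eigenvalue}

We call a vector \emph{null} if it has zero magnetisation and is annihilated by $\tau(z)$ for all $z$. Because $\fR$ exchanges $\cA$ and $\cD$, we have
\begin{equation}
 \fR\,\tau(z)=-\tau(z)\,\fR .
 \label{eq:anti}
\end{equation}

\begin{theorem}
\label{thm:eigenvalue}
For every $N$ and all non-zero $q,w_1,\dots,w_N$, there is a non-zero null vector. It is an eigenvector of $T(z)$, for all $z$, with the eigenvalue
\[
 \theta(z)=(-1)^{N+1}\prod_{j=1}^N[qw_j/z][q^2z/w_j].
\]
\end{theorem}

\begin{proof}
The space $\ker\Sigma$ has odd dimension, because $\fR$ pairs off all its basis vectors except $\ket{0\cdots0}$. Decompose it into the joint generalised eigenspaces $W_\lambda$ of the commuting operators $\tau(z)$, indexed by the eigenvalue functions $\lambda(z)$. By \eqref{eq:anti}, $\fR W_\lambda=W_{-\lambda}$. The spaces with $\lambda\not\equiv0$ therefore come in pairs of equal dimension, and $\dim W_0$ is odd. In particular $W_0\ne0$, so the $\tau(z)$ have a common eigenvector in $W_0$. This vector is null, and \eqref{eq:fusion} gives its eigenvalue under $T(z)$.
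\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:existence}]
Let $w_1=\dots=w_N=1$ and $q^4\neq1$. Then $\theta(1)=(-1)^{N+1}([q][q^2])^N$ and
\[
 \frac{\partial_z\theta(1)}{\theta(1)}=N\Bigl(\frac{q^2+q^{-2}}{[q^2]}-\frac{q+q^{-1}}{[q]}\Bigr)=-\frac{2N}{[q^2]}.
\]
By \eqref{eq:ham}, every null vector solves \eqref{eq:singlet}. This settles all $x\ne0,\pm2$. The three remaining values follow by continuity, since the existence of a non-zero solution of a homogeneous linear system is a closed condition.
\end{proof}

\section{Properties of the eigenvector}
\label{sec:vector}

Following \cite{H15}, we consider the vector of zero magnetisation
\[
 \ket\Psi=\ket{\Psi(w)}=\prod_{j=1}^N\cB(w_j|w)\ket\wedge
\]
and its renormalised version
\begin{equation}
 \ket{\tilde\Psi(w)}=\Bigl(c^N\prod_{j<k}[qw_j/w_k]\Bigr)^{-1}\ket{\Psi(w)}.
 \label{eq:tilde}
\end{equation}
We assume $q^4\ne1$. The identities below are rational in the spectral parameters and inhomogeneities, so it suffices to prove them for generic values. Inductions start from the empty chain, for which $V=\mathbb C$, $\ket\Psi=1$ and $\cT$ is the identity matrix.

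\subsection{Elementary properties}

\begin{proposition}
\label{prop:null}
The vector $\ket\Psi$ is null.
\end{proposition}

\begin{proof}
Put $u_0=z$ and $u_j=w_j$ for $j\geq1$. Move $\cA(z)$ and $\cD(z)$ through the $\cB$'s by \eqref{eq:comm}. As usual, the term from which $\cB(u_k)$ is missing, $k\ge1$, is found by writing $\cB(u_k)$ first. This gives
\begin{align*}
 \cA(z)\ket\Psi&=\sum_{k=0}^N\frac{a(u_k)\prod_{j=1}^N[qw_j/u_k]}{\prod_{i\ne k}[u_i/u_k]}\prod_{i\ne k}\cB(u_i)\ket\wedge,\\
 \cD(z)\ket\Psi&=\sum_{k=0}^N\frac{d(u_k)\prod_{j=1}^N[qu_k/w_j]}{\prod_{i\ne k}[u_k/u_i]}\prod_{i\ne k}\cB(u_i)\ket\wedge,
\end{align*}
where $i$ runs from $0$ to $N$. The numerators are $(-1)^Na(u_k)d(u_k)$ and $a(u_k)d(u_k)$, and the denominators also differ by $(-1)^N$. The two sums thus agree term by term.
\end{proof}

\paragraph{The first site.}
A prime will indicate the chain of sites $2,\dots,N$. From $\cT(z)=\cT'(z)L_1(z/w_1)$ we read off
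\begin{equation}
\begin{aligned}
 \cA(z)&=[q^{s}z/w_1]\otimes\cA'(z)+cE^+\otimes\cB'(z),\\
 \cB(z)&=[q^{-s}z/w_1]\otimes\cB'(z)+cE^-\otimes\cA'(z),\\
 \cD(z)&=[q^{-s}z/w_1]\otimes\cD'(z)+cE^-\otimes\cC'(z).
\end{aligned}
\label{eq:split}
\end{equation}
Let $\pi_\sigma=\bra\sigma\otimes1:V\to V'$ extract the part of a vector whose first spin is $\sigma$. Since $\bra\Up E^-=0$, $\bra\Dn E^+=0$ and $[1]=0$, we obtain
\begin{align}
 \pi_\Up\,\cB(z)&=[z/(qw_1)]\,\cB'(z)\,\pi_\Up,\label{eq:up}\\
 \pi_0\,\cB(w_1)&=c\,\cA'(w_1)\,\pi_\Up,\label{eq:zero}\\
 \pi_\Dn\,\tau(qw_1)&=-[q^2]\,\cD'(qw_1)\,\pi_\Dn-c\,\cC'(qw_1)\,\pi_0.\label{eq:down}
\end{align}

\begin{proposition}
\label{prop:reversal}
The vector $\ket\Psi$ is invariant under spin reversal.
\end{proposition}

\begin{proof}
Assume this for $\ket{\Psi'}$, and put $\ket\Delta=\ket\Psi-\fR\ket\Psi$. By \eqref{eq:zero} and \eqref{eq:up},
\[
 \pi_0\ket\Psi=c\gamma\,\cA'(w_1)\ket{\Psi'},\qquad \gamma=\prod_{j>1}[w_j/(qw_1)].
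\]
Spin reversal fixes $\ket{\Psi'}$ and turns $\cA'$ into $\cD'$. Hence $\pi_0\ket\Delta=c\gamma\,\tau'(w_1)\ket{\Psi'}$, which vanishes by proposition~\ref{prop:null}.

The same proposition and \eqref{eq:anti} show that $\ket\Delta$ is null, so \eqref{eq:down} gives $\cD'(qw_1)\pi_\Dn\ket\Delta=0$. The leading coefficient of $\cD'(z)$ in $z$ is an invertible diagonal matrix. Therefore $\cD'(qw_1)$ is invertible for generic $w_1$, and $\pi_\Dn\ket\Delta=0$. As $\fR\ket\Delta=-\ket\Delta$, we also have $\pi_\Up\ket\Delta=0$. Thus $\ket\Delta=0$.
\end{proof}

As a by-product, \eqref{eq:up}, \eqref{eq:zero} and spin reversal give all three parts of the vector:
\[
 \ket{\tilde\Psi}=(-1)^{N-1}\Bigl(\ket0\otimes\cA'(w_1)-x^{-1/2}\ket\Up\otimes\cB'(w_1)-x^{-1/2}\ket\Dn\otimes\cC'(w_1)\Bigr)\ket{\tilde\Psi'}.
\]
In particular, $\ket{\tilde\Psi}$ is a Laurent polynomial in $w_1,\dots,w_N$.

\subsection{Scalar products and the square norm}

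\paragraph{Six-vertex partition function.}
Let $Z_N(\zeta;w)$ be the partition function of the six-vertex model on an $N\times N$ square with domain-wall boundary conditions, with $Z_0=1$. The weights in row $j$ and column $k$ are $\mathfrak a_{jk}=[q\zeta_j/w_k]$, $\mathfrak b_{jk}=[qw_k/\zeta_j]$ and $\mathfrak c=[q^2]$. We use the following properties, due to Korepin \cite{Ko}; see \cite{Ku02} for these conventions.
\begin{itemize}
\item[(K1)] $Z_N$ is symmetric in $w_1,\dots,w_N$.
\item[(K2)] $\zeta_1^{N-1}Z_N$ is a polynomial in $\zeta_1^2$ of degree at most $N-1$.
\item[(K3)] At $\zeta_1=qw_1$, we have $Z_N=[q^2]\prod_{j>1}[q\zeta_j/w_1][q^2w_1/w_j]\cdot Z_{N-1}(\zeta';w')$, where the primes omit $\zeta_1$ and $w_1$.
\end{itemize}
They express, in turn, the Yang--Baxter equation, the odd number of $\mathfrak c$-vertices in a row, and the freezing of a row and a column when $\mathfrak b_{11}=0$. Izergin \cite{Iz} showed that
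\[
 Z_N(\zeta;w)=\frac{\prod_{j,k}\mathfrak a_{jk}\mathfrak b_{jk}}{\prod_{j<k}[\zeta_j/\zeta_k][w_k/w_j]}\,
 \det\Bigl(\frac{\mathfrak c}{\mathfrak a_{jk}\mathfrak b_{jk}}\Bigr)_{j,k=1}^N .
\]
Thus $Z_N$ is the Izergin--Korepin determinant in which the results of \cite{H15} are stated. Our proofs do not use this expression.

\begin{proposition}
\label{prop:dwbc}
For all $\zeta_1,\dots,\zeta_N$,
\[
 F_N(\zeta;w):=\bra\vee\prod_{j=1}^N\cB(\zeta_j)\,\ket{\Psi(w)}=\prod_{j,k=1}^N[qw_j/w_k]\cdot Z_N(\zeta;w).
\]
\end{proposition}

\begin{proof}
The matrix $\check R_{j,j+1}$ multiplies $\ket\wedge$ and $\bra\vee$ by the same scalar. By \eqref{eq:exchange} and the commutativity of the $\cB$'s, $F_N$ therefore satisfies (K1). By (O) it satisfies (K2). The right-hand side has both properties as well. It is thus enough to compare the two sides at the $N$ points $\zeta_1=qw_k$, and by symmetry only at $\zeta_1=qw_1$.

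Let $\cB(qw_1)$ and then $\cB(w_1)$ act first on $\ket\wedge$. Both times, the term with $\cB'$ in \eqref{eq:split} has the coefficient $[1]=0$. Hence
\[
 \cB(w_1)\cB(qw_1)\ket\wedge=c^2\prod_{j>1}[qw_1/w_j][q^2w_1/w_j]\cdot\ket\Dn\otimes\ket{\wedge'}.
\]
The first spin cannot be lowered again, so each remaining $\cB(u)$ acts as $[qu/w_1]\,\cB'(u)$. At $\zeta_1=qw_1$ we obtain
\[
 F_N=\Bigl([q]\prod_{j>1}[qw_1/w_j][qw_j/w_1]\Bigr)\Bigl([q^2]\prod_{j>1}[q\zeta_j/w_1][q^2w_1/w_j]\Bigr)F_{N-1}(\zeta';w').
\]
The first bracket is the part of $\prod_{j,k}[qw_j/w_k]$ in which an index equals $1$. The second is the factor in (K3). The claim follows by induction from $F_0=Z_0=1$.
\end{proof}

\begin{theorem}
\label{thm:norm}
With $w^{-1}=(w_1^{-1},\dots,w_N^{-1})$, we have
\[
 \langle\tilde\Psi(w^{-1})|\tilde\Psi(w)\rangle=[q^2]^{-N}Z_N(w;w).
\]
\end{theorem}

\begin{proof}
Take an entry of \eqref{eq:L}, replace $z$ by $z^{-1}$, transpose it, and conjugate it by spin reversal. This fixes the off-diagonal entries and changes the sign of the diagonal ones. By (O),
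\[
 \fR\,\cB(z^{-1}|w^{-1})^t\,\fR=(-1)^{N-1}\cB(z|w).
\]
As $N(N-1)$ is even, it follows that $\bra{\Psi(w^{-1})}\fR=\bra\vee\prod_j\cB(w_j|w)$. By proposition~\ref{prop:reversal},
\[
 \langle\Psi(w^{-1})|\Psi(w)\rangle=\bra{\Psi(w^{-1})}\fR\ket{\Psi(w)}=F_N(w;w).
\]
The two normalising factors from \eqref{eq:tilde} have the product $[q^2]^N\prod_{j,k}[qw_j/w_k]$, and proposition~\ref{prop:dwbc} completes the proof.
\end{proof}

\subsection{Simple components}

\begin{theorem}
\label{thm:components}
For $N=2n$,
\[
 \tilde\Psi_{\Up^n\Dn^n}(w)=\Bigl(\frac{[q]}{[q^2]}\Bigr)^n
 \prod_{1\le j<k\le n}[qw_k/w_j]\prod_{n<j<k\le2n}[qw_k/w_j]\cdot Z_n(w_1,\dots,w_n;w_{n+1},\dots,w_{2n}).
\]
For $N=2n+1$, let $m=n+1$ and let $\hat w$ be $w$ with $w_m$ omitted. Then
\[
 \tilde\Psi_{\Up^n0\Dn^n}(w)=\prod_{j<m}[qw_m/w_j]\prod_{j>m}[qw_j/w_m]\cdot\tilde\Psi_{\Up^n\Dn^n}(\hat w).
\]
\end{theorem}

\begin{proof}
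Let $N=2n$, and remove the first $n$ sites by \eqref{eq:up}. Each contributes an even number of factors $[w_j/(qw_k)]=-[qw_k/w_j]$, so
\[
 \Psi_{\Up^n\Dn^n}(w)=\prod_{k=1}^n\prod_{j=1}^{2n}[qw_k/w_j]\cdot F_n(w_1,\dots,w_n;w_{n+1},\dots,w_{2n}).
\]
Proposition~\ref{prop:dwbc} and \eqref{eq:tilde} give the first formula.

Let $N=2n+1$, and remove the first $n$ sites in the same way. Compared with the even chain with parameters $\hat w$, the extra operator $\cB(w_m)$ contributes $\prod_{j<m}[w_m/(qw_j)]$. Site $m$ is now the first site. Write $\cB(w_m)$ leftmost and apply \eqref{eq:zero}. The resulting operator $c\,\cA'(w_m)$ multiplies $\bra{\Dn^n}$ by $c\prod_{j>m}[w_m/(qw_j)]$. By \eqref{eq:up}, the other $2n$ operators contribute $\prod_{j\ne m}[w_j/(qw_m)]$ on site $m$. What remains is the same $F_n$ as for the even chain. Therefore
\[
 \Psi_{\Up^n0\Dn^n}(w)=c\prod_{j\ne m}[qw_j/w_m][qw_m/w_j]\cdot\Psi_{\Up^n\Dn^n}(\hat w),
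\]
and \eqref{eq:tilde} gives the second formula.
\end{proof}

\subsection{The homogeneous point}

\begin{proof}[Proof of theorem~\ref{thm:asm}]
Set $w_1=\dots=w_N=1$ and define
\[
 \ket{\Phi(x)}=[q]^{-N(N-1)/2}\ket{\tilde\Psi(1,\dots,1)}=\Bigl(\frac{\cB(1)}{[q]^Nx^{1/2}}\Bigr)^N\ket\wedge .
\]
The matrix $L(1)/[q]$ has diagonal entries $\pm s$ and off-diagonal entries $x^{1/2}E^\mp$. By (O), the operator in parentheses has entries in $\mathbb Z[x]$, and hence so does $\ket{\Phi(x)}$. This vector is null by proposition~\ref{prop:null}. As shown in section~\ref{sec:eigenvalue}, it therefore solves \eqref{eq:singlet}.

Domain-wall configurations are in bijection with alternating sign matrices, the $\mathfrak c$-vertices being the non-zero entries \cite{Ku96}. A matrix with $k$ entries $-1$ has $N+2k$ non-zero entries. At the homogeneous point $\mathfrak a=\mathfrak b=[q]$ and $\mathfrak c=x[q]$, so
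\[
 Z_N(1,\dots,1;1,\dots,1)=[q]^{N(N-1)}[q^2]^NA_N(x^2).
\]
Theorem~\ref{thm:norm} now reads $\|\Phi(x)\|^2=A_N(x^2)$. The components in theorem~\ref{thm:components} become $[q]^{n(2n-1)}A_n(x^2)$ and $[q]^{n(2n+1)}A_n(x^2)$, and in both cases the exponent is $N(N-1)/2$. All these identities, and \eqref{eq:singlet}, are polynomial in $x$. They thus hold for $x=0,\pm2$ as well.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The simple eigenvalue of the twisted nineteen-vertex model is forced by parity. The six-vertex partition function appears in the eigenvector because one spin-one site, crossed by rows with parameters $w_1$ and $qw_1$, freezes with exactly the factors of Korepin's recurrence.

The parity count needs only a commuting family on a space of odd dimension and an invertible operator that anticommutes with it. It applies equally to the family $\cB(z)+\cC(z)$ on $V$, with $(-1)^\Sigma$ in place of $\fR$. This gives a common zero eigenvector for the anti-diagonal twist, a case treated by separation of variables in \cite{HMD}. The count shows that the multiplicity is odd, but not that it equals one. We have not addressed the non-degeneracy conjectured in \cite{H15}, and none of the proofs above depends on it.

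\end{document}
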